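\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\plim}{\operatorname*{\mbox{$p$}-lim}}

\begin{document}

\title[Density, Measure, and Duals of Gabor Frames]
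{Density, Measure, and Duals of Gabor Frames: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balan, Casazza, Heil, and Landau proved that the measure of an arbitrary Gabor
frame, an average of the inner products of its elements with their canonical
duals, is the reciprocal of the Beurling density of its index set.
This paper derives that theorem from Moyal's identity, the Cauchy--Schwarz
inequality, and a change of variable.
No homogeneous approximation property, amalgam estimate, or reference lattice
is needed, and the argument gives an explicit error bound.

A second short argument, which counts the diagonals of a product of matrices,
proves their theorem on the duals of Gabor frames with windows in $M^1$,
together with the noncommutative Wiener lemma on which it rests.
Their results on frame bounds and excess follow.
\end{abstract}

\maketitle

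\section{Introduction}

The redundancy of a frame is visible in the inner products of its elements with
their canonical duals.
These numbers lie in $[0,1]$, and they all equal $1$ exactly when the frame is
a Riesz basis.
For a Gabor frame
$$\Gc(g,\Lambda) = \{g_\lambda\}_{\lambda\in\Lambda}
= \{e^{2\pi i\omega\cdot t}g(t-x)\}_{(x,\omega)\in\Lambda},$$
Balan, Casazza, Heil, and Landau \cite{BCHL06b} discovered that their averages
over large cubes are determined asymptotically by $\Lambda$ alone.
They deduced this, and several related results, from the theory of localized
frames developed in \cite{BCHL06a}.
We give direct proofs of the following.

\begin{enumerate}
\item[(a)]
\emph{Measure is the reciprocal of density} (Theorem~\ref{main}).
This is the main theorem, \cite[Thm.~4.1]{BCHL06b}.
It holds for every Gabor frame, with no condition on $g\in L^2(\R^d)$ or on
$\Lambda$, and it contains the Nyquist density theorem.

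\smallskip
\item[(b)]
\emph{Duals inherit time-frequency concentration} (Theorem~\ref{dual}).
If $g\in M^1$, then the canonical dual and the canonical Parseval frame are
sets of Gabor molecules with integrable envelopes.
This is \cite[Thm.~4.6]{BCHL06b}, and it includes frame sequences.

\smallskip
\item[(c)]
\emph{Dense frames have large removable subsets} (Theorem~\ref{excess}).
This is \cite[Thm.~4.3]{BCHL06b}.
\end{enumerate}

\subsection{Outline}
The inequality $D^-(\Lambda)\ge1$ for irregular Gabor frames is due to
Ramanathan and Steger \cite{RS95}, with extensions in \cite{CDH99}.
Their tool was the Homogeneous Approximation Property (HAP).
The identity in (a) is proved in \cite{BCHL06a}, \cite{BCHL06b} by double
counting against a lattice Gabor frame, after amalgam estimates have shown that
one frame is localized with respect to the other.

Later work counts against a continuous frame instead; see \cite{NO12},
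\cite{FGHKR17}, and \cite{MR20}, and see \cite{PV24} for an elementary proof of
the density inequalities with error terms.
Mitkovski and Ramirez \cite{MR20} assume a general localization condition,
which for Gabor frames they obtain from the argument of \cite{RS95}.
The proofs of the measure identity closest to ours are those of Caspers and
van Velthoven \cite[Thm.~3.2]{CV22} and Bownik and van Velthoven
\cite[Thm.~4.3]{BV25}, which are set in more general spaces.
Both rely on a form of the HAP.
For Gabor systems, with $\phi_z$ the time-frequency shifts of a reference
window, it reads
\begin{equation}\label{hap}
\lim_{R\to\infty}\ \sup_{z\in\R^{2d}}
\sum_{\lambda\in\Lambda,\ |\lambda-z|>R}|\ip{g_\lambda}{\phi_z}|^2 = 0 .
\end{equation}
One first establishes \eqref{hap}, which needs more than square integrability
of the short-time Fourier transform.
One then divides $\Lambda$ into interior, boundary, and exterior parts and
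estimates each contribution.

In Section~\ref{densitysec} we keep the double counting of these papers and
remove both of those steps.
The observation is that the error should be summed over $\lambda$ with the
\emph{displacement} $w=z-\lambda$ held fixed, instead of the point $z$.
The summand is then constant, and one only has to count the points of $\Lambda$
that enter or leave a cube when moved by $w$.
Dominated convergence finishes the proof.
When both variables are continuous, this substitution is familiar from
Szeg\H{o}-type trace asymptotics, cf.\ \cite{FN01}.

Section~\ref{furthersec} treats (b) and (c).
For lattices, (b) is due to Gr\"ochenig and Leinert \cite{GL04}.
The general case rests on Wiener's lemma for matrices with summable diagonals
\cite{GKW89}, \cite{Bas90}, \cite{Kur90}, \cite{Sjo95}.
That lemma is usually obtained from the Bochner--Phillips theorem \cite{BP42}
or from Sj\"ostrand's commutator argument.
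Since it contains the difficulty of (b), we prove what we need of it in
Lemma~\ref{wiener}, by expanding a power and counting diagonals.
The splitting into a finite part and a small tail is as in Newman's proof of the
scalar lemma \cite{New75}.
Counting the supports of the resulting products goes back to Hulanicki's work on
group algebras \cite{Hul66}.
Bickel and Lindner \cite{BL10} also use band matrices and Neumann series, but
the limiting step in their Theorem~3.1 takes for granted that the inverses
converge in the stronger norm, which is the point at issue.

The comparison of abstract localization properties in
\cite[Sec.~5]{BCHL06b} is not needed here, and we do not revisit it.

\subsection{General Notation}
The index set $\Lambda$ is a countable sequence in $\R^{2d}$, and $\#$ counts
its points with multiplicity.
We write $|z|$ for the maximum norm and $Q_N(c)$ for the closed cube with
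center $c$ and side $N$.

For $z=(x,\omega)$ let $\pi(z)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$, so that
$g_\lambda=\pi(\lambda)g$.
The operator $\pi(\lambda)^*\pi(z)$ is a unimodular multiple of
$\pi(z-\lambda)$.
Let $\gamma(t)=2^{d/4}e^{-\pi t\cdot t}$, $\gamma_z=\pi(z)\gamma$, and
$Vf(z)=\ip{f}{\gamma_z}$.
Since $\norm{\gamma}_2=1$, Plancherel's theorem gives \emph{Moyal's identity}
\cite[Thm.~3.2.1]{Gro01}:
\begin{equation}\label{moyal}
\int_{\R^{2d}}\ip{f}{\gamma_z}\ip{\gamma_z}{h}\,dz=\ip{f}{h},
\qquad f,h\in L^2(\R^d).
\end{equation}

\subsection{Notation for Frames}
A family $\Fc=\{f_\lambda\}_{\lambda\in\Lambda}$ in a Hilbert space is a
\emph{frame} with bounds $0<A\le B<\infty$ when
$A\norm f^2\le\sum_\lambda|\ip{f}{f_\lambda}|^2\le B\norm f^2$ for every $f$.
It is a \emph{Bessel sequence} when the upper inequality holds, and a
\emph{frame sequence} when it is a frame for its closed span.
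On that span we have the frame operator
$Sf=\sum_\lambda\ip{f}{f_\lambda}f_\lambda$ and the canonical dual
$\tf_\lambda=S^{-1}f_\lambda$.

We use the following standard facts \cite{Chr03}.
Every $f$ in the closed span equals $\sum_\lambda\ip{f}{\tf_\lambda}f_\lambda$.
The dual has Bessel bound $1/A$, so in particular
$\norm{\tf_\lambda}^2\le1/A$.
The canonical Parseval frame $\{S^{-1/2}f_\lambda\}$ has both bounds equal
to~$1$, and therefore
$$m_\lambda:=\ip{f_\lambda}{\tf_\lambda}=\norm{S^{-1/2}f_\lambda}^2\in[0,1].$$
For a Riesz basis, $m_\lambda=1$ for all $\lambda$.

\section{Density, Measure, and Envelopes}

\subsection{Density and Measure}

\begin{definition}\label{measuredef}
Let $\Fc=\{f_\lambda\}_{\lambda\in\Lambda}$ be a frame.
For $N\in\N$ and $c\in\R^{2d}$ put
$$D_N(c)=\frac{\#(\Lambda\cap Q_N(c))}{N^{2d}},\qquad
\cM_N(c)=\frac1{\#(\Lambda\cap Q_N(c))}
\sum_{\lambda\in\Lambda\cap Q_N(c)}m_\lambda,$$
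an empty average being $0$.
The \emph{lower Beurling density} and the \emph{lower measure} are
$$D^-(\Lambda)=\liminf_{N\to\infty}\,\inf_c D_N(c),\qquad
\cM^-(\Fc)=\liminf_{N\to\infty}\,\inf_c \cM_N(c).$$
The upper versions $D^+(\Lambda)$ and $\cM^+(\Fc)$ use $\limsup$ and $\sup$.
For a free ultrafilter $p$ on $\N$ and a sequence of centers $c=(c_N)$, put
$$D(\Lambda;p,c)=\plim_N D_N(c_N),\qquad
\cM(\Fc;p,c)=\plim_N \cM_N(c_N).$$
\end{definition}

Throughout, we write
$$\kappa=\sup_{c\in\R^{2d}}\#(\Lambda\cap Q_1(c)).$$
A box with integer side lengths contains at most $\kappa$ points of $\Lambda$
per unit volume.
In particular $D_N(c)\le\kappa$.

\subsection{Envelopes}

\begin{definition}
A function $\Gamma\ge0$ is an \emph{envelope} for
$\{f_\lambda\}_{\lambda\in\Lambda}\subset L^2(\R^d)$ if
$$|Vf_\lambda(z)|\le\Gamma(z-\lambda),
\qquad\lambda\in\Lambda,\ z\in\R^{2d}.$$
\end{definition}

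Every Gabor system $\Gc(g,\Lambda)$ has the envelope $\Gamma=|Vg|$, which
belongs to $L^2(\R^{2d})$ by \eqref{moyal}.
The next lemma is standard, cf.\ \cite{CDH99}.

\begin{lemma}\label{finite}
If a Bessel sequence $\{f_\lambda\}_{\lambda\in\Lambda}$ has an envelope
$\Gamma\in L^2$ and $\eta=\inf_\lambda\norm{f_\lambda}_2^2>0$, then
$\kappa<\infty$.
\end{lemma}

\begin{proof}
Choose $R$ with $\int_{|w|>R}\Gamma(w)^2\,dw\le\eta/2$.
By \eqref{moyal}, each $\lambda\in\Lambda\cap Q_1(c)$ contributes at least
$\eta/2$ to
\[
\int_{Q_{2R+1}(c)}\sum_{\lambda\in\Lambda}|\ip{f_\lambda}{\gamma_z}|^2\,dz
\le B\,(2R+1)^{2d}. \qedhere
\]
\end{proof}

\section{Density and Overcompleteness}\label{densitysec}

\subsection{The Averaging Estimate}

\begin{proposition}\label{average}
Let $\{f_\lambda\}_{\lambda\in\Lambda}$ be a frame for $L^2(\R^d)$ with lower
bound $A$ and envelope $\Gamma\in L^2$, and suppose $\kappa<\infty$.
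Then every cube $Q=Q_N(c)$ with $N\in\N$ satisfies
\begin{equation}\label{estimate}
\biggl|1-\frac1{N^{2d}}\sum_{\lambda\in\Lambda\cap Q}m_\lambda\biggr|^2
\le\frac{4d\kappa(1+\kappa)}{A}
\int\Gamma(w)^2\min\Bigl\{1,\frac{\lceil|w|\rceil}{N}\Bigr\}\,dw .
\end{equation}
The right side does not depend on $c$ and tends to $0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Put $u=\ip{f_\lambda}{\gamma_z}$ and $v=\ip{\gamma_z}{\tf_\lambda}$, regarded as
functions of $(\lambda,z)$.
The frame expansion of $\gamma_z$ gives $\sum_\lambda uv=1$, and \eqref{moyal}
gives $\int uv\,dz=m_\lambda$.
Hence, with $e=\one_Q(z)-\one_Q(\lambda)$,
\begin{equation}\label{count}
N^{2d}-\sum_{\lambda\in\Lambda\cap Q}m_\lambda
=\sum_{\lambda\in\Lambda}\int e\,uv\,dz .
\end{equation}
Fubini's theorem applies because $u$ and $v$ are square integrable on
$\Lambda\times Q$ by the Bessel bounds, and on
$(\Lambda\cap Q)\times\R^{2d}$ by \eqref{moyal}.

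Both $\sum_\lambda|v|^2$ and $\int|v|^2\,dz=\norm{\tf_\lambda}_2^2$ are at most
$1/A$.
Since $|e|\le\one_Q(z)+\one_Q(\lambda)$, it follows that
\begin{equation}\label{vbound}
\sum_\lambda\int|e|\,|v|^2\,dz\le\frac{(1+\kappa)N^{2d}}{A}.
\end{equation}
For $u$, substitute $z=\lambda+w$ and sum over $\lambda$ first:
\begin{equation}\label{ubound}
\sum_\lambda\int|e|\,|u|^2\,dz
\le\int\Gamma(w)^2\;\#\bigl(\Lambda\cap(Q\,\triangle\,(Q-w))\bigr)\,dw .
\end{equation}
The symmetric difference is covered by $4d$ slabs of size
$N\times\dots\times N\times\min\{N,\lceil|w|\rceil\}$, two for each coordinate.
It therefore contains at most $4d\kappa N^{2d}\min\{1,\lceil|w|\rceil/N\}$
points of $\Lambda$.

Now apply Cauchy--Schwarz to \eqref{count}, insert \eqref{vbound} and
\eqref{ubound}, and divide by $N^{4d}$.
This gives \eqref{estimate}.
The last assertion is dominated convergence.
\end{proof}

\subsection{Density and Measure of Gabor Frames}
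The main theorem can now be read off.

\begin{theorem}\label{main}
Suppose $g\in L^2(\R^d)$ and $\Gc=\Gc(g,\Lambda)$ is a frame for $L^2(\R^d)$.
\begin{enumerate}
\item[(a)] $1\le D^-(\Lambda)\le D^+(\Lambda)<\infty$.

\smallskip
\item[(b)] For every free ultrafilter $p$ and all centers $c=(c_N)$,
$$\cM(\Gc;p,c)=\frac1{D(\Lambda;p,c)},\qquad
\plim_N\frac1{N^{2d}}\sum_{\lambda\in\Lambda\cap Q_N(c_N)}
\ip{g_\lambda}{\tg_\lambda}=1 .$$

\item[(c)] $\cM^-(\Gc)=1/D^+(\Lambda)$ and $\cM^+(\Gc)=1/D^-(\Lambda)$.

\smallskip
\item[(d)] When $\Gc$ is a Riesz basis, $D^-(\Lambda)=D^+(\Lambda)=1$.

\smallskip
\item[(e)] When $\Lambda=\alpha\Z^d\times\beta\Z^d$ with $\alpha,\beta>0$, we
have $\alpha\beta\le1$ and $\ip{g}{S^{-1}g}=(\alpha\beta)^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $g\ne0$, Lemma~\ref{finite} gives $\kappa<\infty$.
Proposition~\ref{average} with $\Gamma=|Vg|$ then says that
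\begin{equation}\label{uniform}
D_N(c)\,\cM_N(c)\longrightarrow1\qquad\text{uniformly in }c.
\end{equation}

(a) Combine \eqref{uniform} with $\cM_N\le1$ and $D_N\le\kappa$.

(b), (c) For large $N$ we have $\frac12\le D_N\le\kappa$, so
$\cM_N-1/D_N\to0$ uniformly.
Taking $p$-limits here and in \eqref{uniform} gives (b).
Taking infima and suprema over $c$ gives (c).

(d) Here every $m_\lambda$ is $1$, so (c) applies.

(e) The operator $S$ commutes with $\pi(\lambda)$ for $\lambda\in\Lambda$, so
every $m_\lambda$ equals $\ip{g}{S^{-1}g}$.
Since $D^\pm(\Lambda)=(\alpha\beta)^{-d}$, the claims follow from (a) and (c).
\end{proof}

\begin{remark}
In \cite{BCHL06b} the points of $\Lambda$ are rounded to a fixed lattice before
they are counted, and the extremal measures use centers in that lattice.
This changes $\Lambda\cap Q_N(c)$ only within a bounded distance of the boundary
of the cube, hence by $O(N^{2d-1})$ points.
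The normalized lattice count used there in place of the volume is
$N^{2d}+O(N^{2d-1})$.
Since $0\le m_\lambda\le1$ and large cubes contain at least $N^{2d}/2$ points,
all the limits agree with those of Definition~\ref{measuredef}.
\end{remark}

We also recover the relation between density and frame bounds,
\cite[Thm.~4.2]{BCHL06b}.

\begin{corollary}
If $\Gc(g,\Lambda)$ is a frame for $L^2(\R^d)$ with bounds $A,B$, then
$$A\le D^-(\Lambda)\norm g_2^2\le D^+(\Lambda)\norm g_2^2\le B .$$
In particular, a tight Gabor frame has
$D^-(\Lambda)=D^+(\Lambda)=A/\norm g_2^2$.
\end{corollary}

\begin{proof}
Each $m_\lambda=\ip{g_\lambda}{S^{-1}g_\lambda}$ lies between
$\norm g_2^2/B$ and $\norm g_2^2/A$.
Apply Theorem~\ref{main}(c).
\end{proof}

\begin{remark}
So far we have used nothing about $\gamma$ except $\norm\gamma_2=1$.
The proof of \eqref{estimate} also works for any dual frame, with its Bessel
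bound in place of $1/A$.
If $\int|w|\,|Vg(w)|^2\,dw<\infty$, then the error in \eqref{uniform} is
$O(N^{-1/2})$.
\end{remark}

\section{Dual Frames and Excess}\label{furthersec}

\subsection{Matrices with Summable Diagonals}
Let $a\colon\R^{2d}\to\Z^{2d}$ round each coordinate down, and let $E_j$ be the
projection of $\ell^2(\Lambda)$ onto the coordinates $\lambda$ with
$a(\lambda)=j$.
The \emph{$k$th diagonal} of a bounded operator $T$ is
$T_k=\sum_jE_{j+k}TE_j$.
Its blocks have mutually orthogonal domains and mutually orthogonal ranges, so
\begin{equation}\label{diagonal}
\norm{T_k}=\sup_j\norm{E_{j+k}TE_j}\le\norm T .
\end{equation}
Let $\Ac$ consist of those $T$ for which
$\norm T_\Ac=\sum_k\norm{T_k}<\infty$.
For $T,U\in\Ac$ we have $T=\sum_kT_k$ and $(TU)_k=\sum_jT_jU_{k-j}$.
Thus $\Ac$, which is an $\ell^1$-sum of Banach spaces, is a unital Banach
algebra, and $\norm T\le\norm T_\Ac$.

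\begin{lemma}\label{wiener}
Let $T\in\Ac$.
\begin{enumerate}
\item[(a)] $\limsup_{n\to\infty}\norm{T^n}_\Ac^{1/n}\le\norm T$.

\smallskip
\item[(b)] If $T$ is positive and invertible on $\ell^2(\Lambda)$, then
$T^s\in\Ac$ for all $s\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\eps>0$, choose $R\in\N$ with $\sum_{|k|>R}\norm{T_k}\le\eps$, and
write
$$T=L+\sum_{|k|>R}T_k,\qquad\norm L\le\norm T+\eps .$$
Expand $T^n$ into products $X_1\cdots X_n$ in which each factor is $L$ or a
single $T_k$ with $|k|>R$.
Diagonal indices add under multiplication.
So if the factors other than $L$ are $T_{k_1},\dots,T_{k_m}$, then the product
is supported on the diagonals within distance $nR$ of $k_1+\dots+k_m$.
There are $(2nR+1)^{2d}$ of these, however large the $k_i$ are.
By \eqref{diagonal},
$$\norm{X_1\cdots X_n}_\Ac\le(2nR+1)^{2d}\,\norm{X_1}\cdots\norm{X_n}.$$
Summing over all the products gives
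$$\norm{T^n}_\Ac\le(2nR+1)^{2d}\,(\norm T+2\eps)^n .$$
Take $n$th roots, let $n\to\infty$, and then let $\eps\to0$.

(b) Scale so that $\norm T=1$.
Then $\norm{T-I}<1$, so by (a) the binomial series
$T^s=\sum_n\binom sn(T-I)^n$ converges absolutely in $\Ac$.
\end{proof}

\subsection{Structure of the Canonical Dual Frame}
The modulation space $M^1$ consists of the $f\in L^2(\R^d)$ with
$\norm f_{M^1}=\norm{Vf}_{L^1}<\infty$.
The amalgam space $W(\Cc,\ell^q)$ consists of the continuous functions $\Gamma$
with $\sum_{k\in\Z^{2d}}\sup_{Q_2(k)}|\Gamma|^q<\infty$, and it is contained in
$L^q$.
A family with an envelope in $W(\Cc,\ell^2)$ is called a set of
\emph{Gabor molecules}.

\begin{lemma}\label{envelope}
Let $\Fc=\{f_\lambda\}_{\lambda\in\Lambda}\subset L^2(\R^d)$.
\begin{enumerate}
\item[(a)] If $\Fc=\Gc(g,\Lambda)$ with $g\in M^1$, then $\Fc$ has an envelope
in $W(\Cc,\ell^1)$.

\smallskip
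\item[(b)] $\Fc$ has an envelope in $W(\Cc,\ell^1)$ if and only if there is a
nonnegative $r\in\ell^1(\Z^{2d})$ with
$|Vf_\lambda(z)|\le r(a(z)-a(\lambda))$ for all $\lambda,z$.

\smallskip
\item[(c)] In that case there is a nonnegative $\rho\in\ell^1(\Z^{2d})$ with
$|\ip{f_\lambda}{f_\mu}|\le\rho(a(\mu)-a(\lambda))$ for all $\lambda,\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking $h=\gamma_w$ in \eqref{moyal} shows that the continuous function
$|Vg|$ is bounded by $|Vg|*|V\gamma|$.
Here $|Vg|\in L^1$, and the translates of
$|V\gamma(z)|=e^{-\pi z\cdot z/2}$ are bounded in $W(\Cc,\ell^1)$.
Hence $|Vg|\in W(\Cc,\ell^1)$.

(b) The points $z-\lambda$ and $a(z)-a(\lambda)$ are at distance at most $1$.
Given $\Gamma$, take $r(k)=\sup_{Q_2(k)}\Gamma$.
Given $r$, take $\Gamma=\sum_kr(k)\psi(\cdot-k)$, where $\psi\ge0$ is
continuous, compactly supported, and equal to $1$ on $Q_2(0)$.

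(c) By \eqref{moyal},
$|\ip{f_\lambda}{f_\mu}|\le\sum_jr(j-a(\lambda))\,r(j-a(\mu))$.
Take $\rho(k)=\sum_jr(j+k)r(j)$.
\end{proof}

\begin{theorem}\label{dual}
Let $\Fc=\Gc(g,\Lambda)$ be a frame sequence with $0\ne g\in M^1$.
More generally, let $\Fc=\{f_\lambda\}_{\lambda\in\Lambda}$ be any frame
sequence with an envelope in $W(\Cc,\ell^1)$ and with $\kappa<\infty$.
For every $s\in\R$:
\begin{enumerate}
\item[(a)] $\{S^sf_\lambda\}_{\lambda\in\Lambda}$ has an envelope in
$W(\Cc,\ell^1)$;

\smallskip
\item[(b)] each $S^sf_\lambda$ lies in $M^1$, and
$\sup_\lambda\norm{S^sf_\lambda}_{M^1}<\infty$.
\end{enumerate}
The canonical dual is the case $s=-1$, and the canonical Parseval frame is the
case $s=-\frac12$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{finite} and~\ref{envelope}(a), it suffices to treat the general
case.
Let $r$ and $\rho$ be as in Lemma~\ref{envelope}.

(a) Let $\Phi x=\sum_\lambda x_\lambda f_\lambda$ be the synthesis operator from
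$\ell^2(\Lambda)$ onto the closed span of $\Fc$.
Then $S=\Phi\Phi^*$, and the Gram matrix $G=\Phi^*\Phi$ has spectrum in
$\{0\}\cup[A,B]$.
Its blocks have at most $\kappa$ rows and columns, so
$\norm{G_k}\le\kappa\rho(k)$ and $G\in\Ac$.

The operator $Y=G-\frac A2I$ is self-adjoint and invertible.
It is negative on $\ker G$ and positive on $(\ker G)^\perp$.
Hence the orthogonal projection onto $\ker G=\ker\Phi$ is
$$P=\tfrac12\bigl(I-Y(Y^2)^{-1/2}\bigr),$$
which lies in $\Ac$ by Lemma~\ref{wiener}(b).
Now $H=G+P\in\Ac$ is positive and invertible, so $H^s\in\Ac$ by the same lemma.

We have $S\Phi=\Phi G=\Phi H$, and so $S^s\Phi=\Phi H^s$ by polynomial
approximation.
That is, $S^sf_\lambda=\sum_\mu(H^s)_{\mu\lambda}f_\mu$.
With $t(k)=\norm{(H^s)_k}$, this gives
\begin{align*}
|V(S^sf_\lambda)(z)|
&\le\sum_\mu t(a(\mu)-a(\lambda))\,r(a(z)-a(\mu))\\
&\le\kappa\,(t*r)(a(z)-a(\lambda)).
\end{align*}
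Since $t*r\in\ell^1$, Lemma~\ref{envelope}(b) supplies the envelope.

(b) The $L^1$ norm of that envelope bounds every
$\norm{S^sf_\lambda}_{M^1}$.
\end{proof}

\subsection{Excess}
As in \cite{BCHL06a}, we remove a sparse set of elements for which $m_\lambda$
stays away from $1$.

\begin{theorem}\label{excess}
Suppose $\Gc=\Gc(g,\Lambda)$ is a frame for $L^2(\R^d)$.
\begin{enumerate}
\item[(a)] If $D^+(\Lambda)>1$, then $\Gc(g,\Lambda\setminus J)$ is a frame for
$L^2(\R^d)$ for some infinite $J\subset\Lambda$.
In particular, $\Gc$ has infinite excess.

\smallskip
\item[(b)] If $D^-(\Lambda)>1$ and $g\in M^1$, then $J$ can be chosen with
$D^-(J)=D^+(J)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h_\lambda=S^{-1/2}g_\lambda$.
It is enough to find $\theta<1$ and a set $J$ of the required size such that
\begin{equation}\label{schur}
m_\lambda\le\theta,\qquad
\sum_{\mu\in J\setminus\{\lambda\}}|\ip{h_\lambda}{h_\mu}|\le\frac{1-\theta}2
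\qquad(\lambda\in J).
\end{equation}
Indeed, Schur's test applied to the Gram matrix then gives
$\{h_\lambda\}_{\lambda\in J}$ the Bessel bound $(1+\theta)/2$.
The rest of this Parseval frame is a frame with lower bound $(1-\theta)/2$, and
its image under $S^{1/2}$ is $\Gc(g,\Lambda\setminus J)$.

(a) By Theorem~\ref{main}(c) we can fix $\theta$ with $\cM^-(\Gc)<\theta<1$.
Infinitely many $\lambda$ satisfy $m_\lambda\le\theta$, since otherwise
$\cM^-(\Gc)\ge\theta$.
Each sequence $(\ip{h_\lambda}{h_\mu})_\mu$ is square summable, so among these
indices we can successively choose distinct $\lambda_1,\lambda_2,\dots$ with
$|\ip{h_{\lambda_i}}{h_{\lambda_j}}|\le(1-\theta)2^{-i-j}$ for $i<j$.
This gives \eqref{schur}.

(b) Now fix $\theta$ with $\cM^+(\Gc)<\theta<1$.
For some $N$, every cube of side $N$ contains a point $\lambda$ with
$m_\lambda\le\theta$.
Given an integer $K>N+1$, form $J$ by choosing one such point from each cube
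$Q_N(Kj)$, $j\in\Z^{2d}$.
Then $D^\pm(J)=K^{-2d}$, and $|a(\lambda)-a(\mu)|\ge K-N-1>0$ for distinct
$\lambda,\mu\in J$.
By Theorem~\ref{dual}, Lemma~\ref{envelope}(c) applies to $\{h_\lambda\}$.
The sum in \eqref{schur} is thus at most $\sum_{|k|\ge K-N-1}\rho(k)$ for a
fixed $\rho\in\ell^1$, and it suffices to take $K$ large.
\end{proof}

\subsection{Frames of Gabor Molecules}
The proofs of Theorem~\ref{main}(a)--(d) and Theorem~\ref{excess} use the Gabor
structure only to obtain an envelope and the bound $\kappa<\infty$.
They therefore hold for every frame of Gabor molecules with $\kappa<\infty$,
the hypothesis $g\in M^1$ being replaced by $\Gamma\in W(\Cc,\ell^1)$.
Together with Theorem~\ref{dual}, this gives \cite[Thm.~4.8]{BCHL06b} for such
frames.

By Lemma~\ref{finite}, $\kappa$ is finite whenever the molecules are bounded
below in norm.
Some hypothesis of this kind must be added to the statement in \cite{BCHL06b}.
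To see this, take distinct points $z_n\in Q_1(0)$ and adjoin the functions
$2^{-n}\gamma_{z_n}$, indexed by the $z_n$, to any frame of molecules.
The result is again a frame of molecules, but its upper density is infinite.

\end{document}
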